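\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\ot}{\otimes}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\co}{\mathcal O}
\newcommand{\cz}{\mathcal Z}
\newcommand{\gn}{\mathfrak n}
\newcommand{\nw}{\mathcal{NW}}
\newcommand{\NW}{\boldsymbol{N\!W}}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\FF}{\mathbf F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\spc}{\mathrm{Spec}\,}
\newcommand{\pstar}{\mathbin{\widehat\star}}

\title[Pinched varieties and non-commutative Witt vectors]{Pinched varieties and non-commutative Witt vectors: an elementary proof}
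\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hai, dos Santos and Thinh have computed Nori's fundamental group scheme of a variety obtained from a simply connected one by pinching a finite subscheme to a reduced scheme. It is an amalgamated product of copies of $\widehat{\ZZ}$ and of infinitesimal non-commutative Witt group schemes. Their proof combines a series of decompositions of tensor categories with two theorems on Hopf algebras, due to Ditters and to Newman. We give a short proof, multiplicities included, which needs no such decompositions and reproves what is required from both theorems. Ditters' curves come from an idempotent power of an explicit endomorphism, and Newman's decomposition from a triangular change of variables.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. The fundamental group scheme $\pi(X)$ of Nori \cite{nori76} classifies pointed principal bundles with finite structure group over a projective $k$-variety $X$, and it is seldom known explicitly. A large family of examples was worked out by Hai, dos Santos and Thinh \cite{HST}. Take a projective variety $Y$ with $\pi(Y)=0$, and let $X$ be obtained by pinching a finite subscheme $D\subset Y$ to a finite reduced scheme $C$. Their main result \cite[Corollaries 6.7, 8.5 and 8.6]{HST} is that
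\[
\pi(X)\ \simeq\ \widehat\ZZ^{\,\pstar r}\pstar\NW_1^{\,\pstar n_1}\pstar\NW_2^{\,\pstar n_2}\pstar\cdots .
\]
Here $\NW_\ell$ is the \emph{infinitesimal non-commutative Witt group scheme} of length $\ell$, and $r=\#D(k)-\#C(k)$. The integer $n_\ell$ counts the Jordan blocks of size $\ell$ of Frobenius on the nilradical $\gn$ of $\co(D)$. We write $\pstar$ for the amalgamated product of \emph{pro-finite} group schemes. (The statement in \cite{HST} uses the product of affine group schemes. Section \ref{caution} determines exactly when that reading is also correct.)

The proof in \cite{HST} first breaks a category of vector bundles into fibre products of smaller tensor categories. It then quotes Ditters' construction of minimal curves \cite[Theorem 2.1.4]{ditters69}, which is needed to define $\NW_\ell$. Finally it quotes Newman's structure theorem for free irreducible cocommutative Hopf algebras \cite[Theorem 2.16]{newman74}, which carries the main difficulty. Related results on the dual Hopf algebras are in \cite{newman-radford79}. For \emph{graded} Hopf algebras, Kuhn \cite{kuhn20} has another route to the structure theorem, built on the projective Hopf algebras of Goerss, Lannes and Morel \cite{GLM92}.

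Our purpose is to prove the result without any of this theory. For a finite group scheme $G$, patching shows that pointed $G$-bundles on $X$ are classified by $G(D)/G(C)$. What remains is to understand the points of $G(D)$ which are trivial modulo $\gn$. We show that each of them is, in exactly one way, a product of non-commutative Artin--Hasse exponentials
\[
E^{(1)}(x_1)\cdots E^{(m)}(x_m),
\]
where the $x_j$ generate suitable Jordan blocks of Frobenius. For the right choice of the $x_j$, the equations to be solved are \emph{triangular}, and nothing more is needed. Apart from the basic formalism of group schemes and Hopf algebras, we quote only Ferrand's pinching, Milnor's patching, Nori's universal property, and the integrality of the classical Artin--Hasse series.

Factorisations of this kind have a long history. The commutative model is Serre's decomposition of the units of $k[t]/(t^n)$ into Witt groups \cite[V.16]{serre88}. Non-commutative versions for power series are the Campbell--Hausdorff--Dieudonn\'e theorem of \cite[Theorem 3.5.4]{ditters69} and the isobaric decomposition of Ditters and Shay, see \cite[Theorem 3.5]{hazewinkel07}. In those settings the degree makes the equations triangular. An arbitrary $\co(D)$ has no grading, and an arbitrary Jordan basis does not work (Example \ref{badbasis}). Our main contribution is the choice of basis in Lemma \ref{basis}. The other is the short construction of minimal curves in Proposition \ref{curves}, which imitates Cartier's $p$-typical projector and uses Fitting's device of passing to an idempotent power. Our account of \cite{ditters69,newman74} follows \cite{HST}, and that of \cite{newman-radford79,GLM92} follows \cite{kuhn20}.

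The paper is arranged as follows. Section \ref{subsidiary} recalls some formalities. Section \ref{geometry} contains all the geometry. Section \ref{witt} constructs the group schemes $\NW_\ell$, and Section \ref{structure} proves the factorisation. The result is assembled in Section \ref{conclusion}, as Theorem \ref{main}.

\subsection*{Some notations and conventions}
\begin{enumerate}
\item Algebras are associative unital $k$-algebras, and polynomials in their elements are non-commutative polynomials. Group schemes are affine over $k$.
\item The comultiplication and counit of a bialgebra are $\De$ and $\ep$.
\item If $A$ is a finite dimensional commutative algebra with nilradical $\gn$, and $G$ is a group scheme, then $G(\gn)$ is the kernel of $G(A)\to G(A/\gn)$.
\item Suppose that an algebra is free on $u_1,\dots,u_d$, and that each $e_s-u_s$ is a polynomial in $u_1,\dots,u_{s-1}$. Then it is also free on $e_1,\dots,e_d$, because the equations can be solved for $u_1,u_2,\dots$ in turn. We call this a \emph{triangular substitution}.
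\end{enumerate}

\section{Subsidiary material}\label{subsidiary}

\subsection{Amalgamated products}\label{amalgam}
Let $\Gamma_1,\dots,\Gamma_n$ be group schemes. Their coproduct $\Gamma_1\star\cdots\star\Gamma_n$ in the category of group schemes is the Tannakian group of the category of finite dimensional vector spaces carrying an action of each $\Gamma_i$ \cite[Corollary 1.12]{DW23}. When the $\Gamma_i$ are pro-finite, its largest pro-finite quotient is their coproduct among pro-finite group schemes. We denote it by $\Gamma_1\pstar\cdots\pstar\Gamma_n$.

By Yoneda's lemma and passage to the limit, a pro-finite group scheme $\Pi$ is isomorphic to $\Gamma_1\pstar\cdots\pstar\Gamma_n$ as soon as there are bijections
\[
\Hom(\Pi,G)\simeq\prod_i\Hom(\Gamma_i,G)
\]
which are natural in the \emph{finite} group scheme $G$.

\subsection{Group-like elements and the Hopf dual}\label{grouplike}
Let $R$ be a bialgebra and $A$ a commutative algebra. Linear maps on $R$ are applied to $R\ot A$ through the first factor. For $g=\sum_i r_i\ot a_i$ put
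\[
g\boxtimes g=\sum_{i,j}r_i\ot r_j\ot a_ia_j\in R\ot R\ot A .
\]
Call $g$ \emph{group-like} if $\De g=g\boxtimes g$ and $\ep g=1$. This says precisely that $\xi\mapsto\xi(g)$ is a morphism of algebras $R^*\to A$. Since $A$ is commutative, a product of group-like elements is group-like.

For a finite group scheme $G$, let $kG$ be the Hopf algebra $\co(G)^*$. Then $G(A)$ is the group of group-like elements of $kG\ot A$.

For a cocommutative Hopf algebra $H$ with Hopf dual $H^\circ$, the representations of $\spc H^\circ$ are the finite dimensional $H$-modules. Transposition gives a natural bijection
\begin{equation}\label{adjunction}
\Hom(\spc H^\circ,G)\simeq\{\text{bialgebra morphisms }H\to kG\}.
\end{equation}
For these standard facts, see \cite[Chapter 2]{abe80}.

\section{Principal bundles on pinched schemes}\label{geometry}

\subsection{The setting, and the theorems of Nori and Milnor}\label{setting}
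Let $Y$ be an integral projective $k$-scheme and $D\subset Y$ a finite closed subscheme. Let $\mu:D\to C$ be a morphism to a finite $k$-scheme such that $\co(C)\to\co(D)$ is injective. By \cite[Theorem 5.4 and 6.1]{ferrand03}, the push-out $X=Y\sqcup_DC$ is a proper $k$-scheme, the morphism $\nu:Y\to X$ is finite and surjective, and $\co_X$ is the fibre product of the direct images of $\co_Y$ and $\co_C$ over that of $\co_D$. In particular $X$ is integral. Fix $y_0\in Y(k)$ and put $x_0=\nu(y_0)$. These will be the base points.

We use the following two results.

\smallskip
\emph{Nori's theorem} \cite[Proposition 3.11]{nori76}. Let $S$ be a proper integral $k$-scheme with a base point, and $G$ a finite group scheme. Then $\Hom(\pi(S),G)$ is naturally the set of isomorphism classes of principal $G$-bundles on $S$ with a marked $k$-point above the base point.

\smallskip
\emph{Milnor's theorem} \cite[Theorem 2.2(iv)]{ferrand03}, applied on the affine open subsets of $X$. Pull-back is an equivalence of tensor categories from vector bundles on $X$ to triples formed by a vector bundle on $Y$, a vector bundle on $C$, and an isomorphism between their pull-backs to $D$.

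\smallskip
Milnor's theorem holds equally for principal bundles under a finite $G$. Indeed, such a bundle is a vector bundle $\mathcal B$ of rank $\dim\co(G)$, with a commutative algebra structure and a compatible coaction of $\co(G)$, for which $\mathcal B\ot\mathcal B\to\mathcal B\ot_k\co(G)$ is invertible. The equivalence transports these data and conditions.

\subsection{The case where $C$ is reduced and $\pi(Y)=0$}
Let $\gn$ be the nilradical of $\co(D)$, and let $r=\#D(k)-\#C(k)$.

\begin{prp}\label{bundles}
Suppose that $C$ is reduced and $\pi(Y)=0$. Then there are bijections, natural in the finite group scheme $G$,
\[
\Hom(\pi(X),G)\simeq G(D)/G(C)\simeq G(\gn)\times G(k)^r .
\]
\end{prp}

\begin{proof}
Given $g\in G(D)$, patch $C\times G$ to $Y\times G$ by left multiplication by $g$ over $D$, and mark the point $(y_0,1)$. This defines a pointed principal bundle $P_g$ on $X$.

Every pointed bundle is isomorphic to some $P_g$. Its pull-back to $Y$ is trivial as a pointed bundle because $\pi(Y)=0$. Its pull-back to $C$ is trivial because $C$ is a disjoint union of copies of $\spc k$.

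An isomorphism $P_g\to P_{g'}$ is a pair $(a,c)\in G(Y)\times G(C)$ with $ag=g'c$ in $G(D)$. As $G(Y)=G(k)$, it respects the marked points exactly when $a=1$. Nori's theorem now gives the first bijection.

The locally constant maps form a subgroup $G(k)^{D(k)}$ of $G(D)$, and
\[
G(D)=G(\gn)\rtimes G(k)^{D(k)} .
\]
The subgroup $G(C)$ consists of the elements of $G(k)^{D(k)}$ which are constant on the fibres of the surjection $D(k)\to C(k)$. Choose a point in each fibre. Every coset $gG(C)$ then has a unique representative $ua$, with $u\in G(\gn)$ and with $a\in G(k)^{D(k)}$ equal to $1$ at the chosen points. This is the second bijection.
\end{proof}

\section{Non-commutative Witt groups}\label{witt}

\subsection{Minimal curves}
Let $\cz(N)$ be the free algebra on $Z_1,\dots,Z_N$, graded by $\deg Z_n=n$, and put $Z_0=1$. It is a cocommutative graded bialgebra, with $\De Z_n=\sum_{i+j=n}Z_i\ot Z_j$. Equivalently,
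\[
Z(t)=\sum_{n=0}^NZ_n\ot t^n\in\cz(N)\ot k[t]/(t^{N+1})
\]
is group-like. We count $1$ as a power of $p$.

\begin{dfn}\label{minimal}
A \emph{minimal curve} of length $N$ is a sequence $E_0=1$, $E_1,\dots,E_N$ in $\cz(N)$ such that, for $1\le n\le N$:
\begin{enumerate}
\item[(a)] $E_n$ is homogeneous of degree $n$, and $\De E_n=\sum_{i+j=n}E_i\ot E_j$;
\item[(b)] if $n$ is a power of $p$, then $E_n-Z_n$ is a polynomial in $Z_1,\dots,Z_{n-1}$;
\item[(c)] otherwise, $E_n$ is a polynomial in $E_1,\dots,E_{n-1}$.
\end{enumerate}
\end{dfn}

The truncations of Ditters' infinite curve \cite[Theorem 7.5]{HST} are of this kind. Finite lengths suffice for us.

\begin{prp}[Ditters]\label{curves}
Minimal curves of every length $N$ exist.
\end{prp}

\begin{proof}
The Artin--Hasse series $\exp(-\sum_{i\ge0}t^{p^i}/p^i)$ has $p$-integral coefficients \cite[V.16]{serre88}. Reduce it modulo $p$, discard the terms of degree $>N$, and factor the resulting polynomial as $(1-\la_1t)\cdots(1-\la_at)$ over a finite field $\FF_q\subset k$. Taking logarithmic derivatives gives, for $1\le n\le N$,
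\[
\delta_n:=\la_1^n+\cdots+\la_a^n=
\begin{cases}1&\text{if $n$ is a power of $p$,}\\0&\text{otherwise.}\end{cases}
\]
Define a graded algebra endomorphism $\varphi$ of $\cz(N)$ by
\[
\varphi(Z(t))=Z(\la_1t)\cdots Z(\la_at).
\]
The right-hand side is group-like, so $\varphi$ is a morphism of bialgebras. Moreover $\varphi(Z_n)\in\delta_nZ_n+\cz(n-1)$, and the same then holds for every positive power of $\varphi$.

Now $\cz(N)$ has only finitely many graded endomorphisms defined over $\FF_q$. Hence some positive power $\psi$ of $\varphi$ is idempotent. Put $E_n=\psi(Z_n)$. Conditions (a) and (b) hold by what precedes. If $n$ is not a power of $p$, then $E_n=Q(Z_1,\dots,Z_{n-1})$ for some polynomial $Q$, and so
\[
E_n=\psi(E_n)=Q(E_1,\dots,E_{n-1}).\qedhere
\]
\end{proof}

\subsection{The group schemes $\NW_\ell$}
Let $\ell\ge1$, and take a minimal curve of length at least $p^\ell-1$.

\begin{dfn}[cf.\ {\cite[Definition 7.6]{HST}}]
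Let $\nw_\ell$ be the subalgebra generated by $E_1,E_p,\dots,E_{p^{\ell-1}}$, and let $\NW_\ell=\spc\nw_\ell^\circ$.
\end{dfn}

By (b), replacing each $Z_{p^i}$ by $E_{p^i}$ is a triangular substitution. Hence \emph{$\nw_\ell$ is free on $E_1,E_p,\dots,E_{p^{\ell-1}}$}. By (c), it contains $E_n$ for all $n<p^\ell$. By (a), it is therefore a connected graded cocommutative bialgebra, and so a Hopf algebra.

The choice of curve does not matter. If $(E'_n)$ is another one, then $Z_n\mapsto E'_n$ defines a bialgebra morphism $\cz(p^\ell-1)\to\nw'_\ell$. It sends $E_{p^i}$ to $E'_{p^i}$ plus a polynomial in the $E'_{p^j}$ with $j<i$. It thus restricts to an isomorphism $\nw_\ell\to\nw'_\ell$.

Let $x$ be an element of a commutative algebra $A$ with $x^{p^\ell}=0$. By (a), its \emph{non-commutative Artin--Hasse exponential}
\[
E(x)=\sum_{n<p^\ell}E_n\ot x^n\in\nw_\ell\ot A
\]
is group-like.

\begin{lem}\label{height}
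The group scheme $\NW_\ell$ has height at most $\ell$. In particular it is local and pro-finite.
\end{lem}

\begin{proof}
Let $\xi\in\nw_\ell^\circ$ satisfy $\xi(1)=0$. Over $k[t_1,\dots,t_a]/(t_1^{p^\ell},\dots,t_a^{p^\ell})$, consider the group-like element $g=E(t_1)\cdots E(t_a)$. Since $\xi(g)$ has no constant term, $\xi^{p^\ell}(g)=\xi(g)^{p^\ell}=0$. As $a$ varies, the coefficients of $g$ span $\nw_\ell$. Hence $\xi^{p^\ell}=0$. It follows that every finitely generated Hopf subalgebra of $\nw_\ell^\circ$ is local and finite dimensional.
\end{proof}

\section{The Hopf algebra attached to a finite scheme}\label{structure}

In this section $A$ is any finite dimensional commutative algebra, and $\gn$ is its nilradical. Since $k$ is perfect, the $p^i$th powers of the elements of $\gn$ form a subspace. Put
\begin{equation}\label{multiplicities}
d_i=\dim\{a^{p^i}:a\in\gn\},\qquad n_\ell=d_{\ell-1}-2d_\ell+d_{\ell+1}.
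\end{equation}

\subsection{An ordered basis of the nilradical}
We need a Jordan basis for Frobenius in which multiplication is strictly triangular.

\begin{lem}\label{basis}
There exist $x_1,\dots,x_m\in\gn$ and integers $\ell_1,\dots,\ell_m\ge1$, with $x_j^{p^{\ell_j}}=0$, such that the elements $x_j^{p^i}$ $(0\le i<\ell_j)$ can be listed as a basis $b_1,\dots,b_d$ of $\gn$ satisfying
\begin{equation}\label{triangular}
\gn\, b_s\subset kb_{s+1}+\cdots+kb_d\qquad(1\le s\le d).
\end{equation}
Exactly $n_\ell$ of the $\ell_j$ are equal to $\ell$.
\end{lem}

\begin{proof}
Let $J$ be the ideal $\{a\in A:a^p=0\}$. Refine $J\supset\gn J\supset\gn^2J\supset\cdots$ to a complete flag of subspaces
\[
J=J_1\supset J_2\supset\cdots\supset J_{m+1}=0 ,
\]
so that $\gn J_j\subset J_{j+1}$. For each $j\le m$, choose $x_j\in\gn$ and $\ell_j\ge1$ with
\[
x_j^{p^{\ell_j-1}}\in J_j\smallsetminus J_{j+1}\qquad\text{and $\ell_j$ as large as possible.}
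\]
Then $x_j^{p^{\ell_j}}=0$.

Now pull the flag back by the powers of Frobenius: for $i\ge0$, let
\[
I_{i,j}=\{a\in\gn:a^{p^i}\in J_j\}.
\]
We have $I_{i,1}=\gn$ for large $i$, $I_{i+1,m+1}=I_{i,1}$, and $I_{0,m+1}=0$. So these subspaces form a single descending chain from $\gn$ to $0$. Moreover $\gn I_{i,j}\subset I_{i,j+1}$, because $\gn J_j\subset J_{j+1}$.

The semilinear map $a\mapsto a^{p^i}$ embeds $I_{i,j}/I_{i,j+1}$ in the line $J_j/J_{j+1}$. This quotient is therefore zero if $i\ge\ell_j$, by the maximality of $\ell_j$, and is the line spanned by $x_j^{p^{\ell_j-1-i}}$ if $i<\ell_j$. Listing these elements in the order of the chain gives a basis which satisfies \eqref{triangular}.

Finally, this basis shows that $d_i=\sum_j\max(\ell_j-i,0)$. Taking second differences gives the last assertion.
\end{proof}

\subsection{The factorisation, and Newman's theorem}
Fix data as in Lemma \ref{basis}, and let $H$ be the free product of the algebras $\nw_{\ell_1},\dots,\nw_{\ell_m}$. The comultiplications of the factors make $H$ a connected graded cocommutative Hopf algebra. A bialgebra morphism out of $H$ is the same as a family of bialgebra morphisms out of the factors.

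Write $E^{(j)}_n$ for the element $E_n$ of the $j$th factor. Then $H$ is free on $u_1,\dots,u_d$, where
\[
u_s=E^{(j)}_{p^i}\quad\text{if}\quad b_s=x_j^{p^i}.
\]
Define $e_1,\dots,e_d\in H$ by expanding the group-like element
\[
g=E^{(1)}(x_1)\cdots E^{(m)}(x_m)=1+\sum_{s=1}^de_s\ot b_s\in H\ot A .
\]

\begin{thm}\label{factorisation}
The algebra $H$ is free on $e_1,\dots,e_d$. For every bialgebra $R$, the map $f\mapsto f(g)$ is a bijection from bialgebra morphisms $H\to R$ to group-like elements of $1+R\ot\gn$.
\end{thm}

\begin{proof}
Put $z_s=u_s\ot b_s$, and consider a term $E^{(j)}_n\ot x_j^n$ with $0<n<p^{\ell_j}$. If $n$ is a power of $p$, it is one of the $z_s$. Otherwise $E^{(j)}_n$ is a linear combination of words $E^{(j)}_{p^{i_1}}\cdots E^{(j)}_{p^{i_a}}$ with $a\ge2$ and, by homogeneity, $p^{i_1}+\cdots+p^{i_a}=n$. The term is then a linear combination of products of at least two of the $z_s$. Multiplying out, we see that $g-1-\sum_sz_s$ is a linear combination of products
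\[
z_{s_1}\cdots z_{s_a}=u_{s_1}\cdots u_{s_a}\ot b_{s_1}\cdots b_{s_a},\qquad a\ge2 .
\]
By \eqref{triangular} and the commutativity of $A$, the element $b_{s_1}\cdots b_{s_a}$ involves only the $b_s$ with $s>\max(s_1,\dots,s_a)$. Thus $e_s-u_s$ is a polynomial in $u_1,\dots,u_{s-1}$. This is a triangular substitution, and the first assertion follows.

Consequently $f\mapsto f(g)$ is a bijection from \emph{algebra} morphisms $H\to R$ to $1+R\ot\gn$. Since $g$ is group-like, we have $f(g)\boxtimes f(g)=(f\ot f)\De g$ and $\ep g=1$. So $f(g)$ is group-like if and only if the identities $\De f=(f\ot f)\De$ and $\ep f=\ep$ hold on $g$, that is, on the generators $e_s$. This is the condition for $f$ to be a bialgebra morphism.
\end{proof}

Taking $R=kG$ and using \eqref{adjunction}, we obtain:

\begin{cor}\label{points}
There are bijections $G(\gn)\simeq\prod_{j=1}^m\Hom(\NW_{\ell_j},G)$, natural in the finite group scheme $G$. \qed
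\end{cor}

This is all that Theorem \ref{main} requires, but the local results of \cite[Section 8]{HST} also follow at once. Let $D=\spc A$ be connected, and write $b_ib_j=\sum_sc_{ij}^sb_s$. That $g$ is group-like means that $\ep(e_s)=0$ and
\[
\De e_s=e_s\ot1+1\ot e_s+\sum_{i,j}c_{ij}^s\,e_i\ot e_j .
\]
The free algebra on the $e_s$ with this comultiplication is, by definition, the Hopf algebra $\boldsymbol H_A$ of \cite{HST}. The group scheme called $\Sigma_D$ there is $\spc\boldsymbol H_A^\circ$.

\begin{cor}[Newman; {\cite[Corollary 8.5]{HST}}]\label{newman}
The Hopf algebra $\boldsymbol H_A$ is the coproduct of the $\nw_{\ell_j}$, and $\Sigma_D\simeq\NW_{\ell_1}\star\cdots\star\NW_{\ell_m}$.
\end{cor}

\begin{proof}
We have just identified $\boldsymbol H_A$ with $H$. An $H$-module is a vector space with an action of each $\nw_{\ell_j}$, and tensor products are formed factor by factor. Now apply the description of $\star$ in Section \ref{amalgam}.
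\end{proof}

\begin{ex}\label{badbasis}
Condition \eqref{triangular} cannot be omitted. Let $p$ be odd and $A=k[t]/(t^3)$. Frobenius vanishes on $\gn$, so $x_1=t$, $x_2=t+t^2$ is a Jordan basis. With $u=E^{(1)}_1$, $v=E^{(2)}_1$ and $w=u+v$, one finds
\[
g=1+w\ot t+\bigl(v+\tfrac12[w,v]+\tfrac12w^2\bigr)\ot t^2 .
\]
Choose matrices $W$ and $V\ne0$ with $[W,V]=-2V$. The representations $(w,v)\mapsto(W,V)$ and $(w,v)\mapsto(W,0)$ are distinct and agree on $g$. So the coefficients of $g$ do not generate $H$.
\end{ex}

\section{Conclusion: the group scheme $\pi(X)$}\label{conclusion}

\subsection{The main theorem}
We return to the pinching $X=Y\sqcup_DC$ of Section \ref{setting}.

\begin{thm}[Hai--dos Santos--Thinh]\label{main}
Suppose that $C$ is reduced and $\pi(Y)=0$. Let $r=\#D(k)-\#C(k)$. Define $d_i$ and $n_\ell$ by \eqref{multiplicities} for $A=\co(D)$, and let $h$ be the least integer with $d_h=0$. Then
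\[
\pi(X)\ \simeq\ \widehat\ZZ^{\,\pstar r}\pstar\NW_1^{\,\pstar n_1}\pstar\cdots\pstar\NW_h^{\,\pstar n_h}.
\]
If $r=0$, then $\pi(X)$ is local of height exactly $h$.
\end{thm}

\begin{proof}
For finite $G$ we have $G(k)=\Hom(\widehat\ZZ,G)$. Proposition \ref{bundles} and Corollary \ref{points} therefore give natural bijections
\[
\Hom(\pi(X),G)\simeq\Hom(\widehat\ZZ,G)^r\times\prod_{j=1}^m\Hom(\NW_{\ell_j},G).
\]
The $\NW_\ell$ are pro-finite by Lemma \ref{height}, and Lemma \ref{basis} counts the factors. The isomorphism follows by Section \ref{amalgam}.

Let $r=0$. By Lemma \ref{height}, every morphism from $\pi(X)$ to a finite $G$ sends all the factors, and hence $\pi(X)$, into the $h$th Frobenius kernel of $G$. So the height is at most $h$. If $h\ge1$, Proposition \ref{bundles} gives $\Hom(\pi(X),\alpha_{p^h})=\gn$. Only those $a\in\gn$ with $a^{p^{h-1}}=0$ correspond to morphisms into $\alpha_{p^{h-1}}$. As $d_{h-1}\neq0$, the height is $h$.
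\end{proof}

These multiplicities agree with those of \cite{HST}. Both $d_i$ and $n_\ell$ are additive over the connected components of $D$. For connected $D$, the multiplicity of $\NW_\ell$ is given there as $2\dim K_\ell-\dim K_{\ell+1}-\dim K_{\ell-1}$, where $K_i\subset\gn^*$ is the annihilator of the $p^i$th powers. Since $\dim K_i=d_0-d_i$, this equals $n_\ell$.

\subsection{A caution concerning the two amalgamated products}\label{caution}
The derivation in \cite{HST} passes to largest pro-finite quotients, and so it yields $\pstar$, although the result is written with $\star$. The difference is as follows.

\begin{prp}
Theorem \ref{main} remains true with $\star$ in place of $\pstar$ if and only if $r\le1$ or $k$ is algebraic over $\FF_p$.
\end{prp}

\begin{proof}
Let $\Pi$ be the product formed with $\star$. Its largest pro-finite quotient is $\pi(X)$, so the question is whether every representation $\Pi\to\GL_n$ has finite image.

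Suppose that $r\le1$ or that $k$ is algebraic over $\FF_p$. The images of the factors $\widehat\ZZ$ generate a finite subgroup $\Gamma$ of $\GL_n(k)$: it is cyclic in the first case, and lies in some $\GL_n(\FF_q)$ in the second. By Lemma \ref{height}, the other factors map into the $h$th Frobenius kernel $K$ of $\GL_n$, which is finite and normal. So $\Pi$ maps into the finite group scheme $K\Gamma$.

Suppose instead that $r\ge2$ and that $c\in k$ is transcendental over $\FF_p$. Send the generators of two factors $\widehat\ZZ$ to the matrices
\[
\begin{pmatrix}1&1\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\c&1\end{pmatrix},
\]
both of order $p$, and let the other factors act trivially. The product of the two matrices has the transcendental trace $2+c$, and so has infinite order.
\end{proof}

\end{document}
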